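\documentclass[prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{\bf The expansion around mean field for quantum spin systems, to all orders and at all positive temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the expansion at fixed magnetization gives the free energy of two-body quantum spin systems of large coordination number, to every order and at every positive temperature. If the terms of order $k$ and higher are dropped, the error per site is $O(P_k\ln(e/P_k))$, where $P_k$ is the $k$-step return probability of the interaction graph. The logarithm cannot be removed. No assumption is made on the signs of the couplings or on the mean field solutions, and the bound is uniform across phase transitions. On the hypercubic lattice the free energy is a maximum over two sublattice magnetizations, up to any prescribed power of $1/d$. The first correction is given for the Heisenberg models and for the quantum Ising model, where it corrects the result of the second order high temperature expansion.
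\end{abstract}

\maketitle

A spin coupled to many others is a simple example of a small quantum system in a fluctuating environment. Mean field theory replaces the environment by its average. The fluctuations can be restored by expanding in the couplings at fixed magnetization \cite{plefka,gy}, which in $d$ dimensions generates a series in $1/d$. De Pasquale and Giampaolo \cite{dpg} carried out such an expansion for the Ising model in a transverse field, to second order in the inverse temperature, and proposed to extend it to other quantum lattice models. Related formal expansions are found in Refs.~\cite{stinchcombe,stratt,bc,plefka2} and, for ground states, in Ref.~\cite{coester}. The leading term is known to be exact for infinite coordination number $D$ \cite{pt}. Product states approximate the ground state energy with error $O(D^{-1/3})$ \cite{bh}, and bounds of this type exist for quantum \cite{bergamaschi} and classical \cite{bm,jkm,eldan} free energies. More accurate rigorous methods for quantum systems require weak coupling \cite{mw} or, for the transverse field Ising model, a spectral condition \cite{vuong}. We know of no proof that the corrections to mean field are valid for general quantum spins in ordered phases and at critical points. Here we give one, to all orders.

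Consider $n$ sites with $q$ states each. Let $\sigma^\alpha$ be a fixed basis of the traceless Hermitian $q\times q$ matrices, the Pauli matrices if $q=2$, and write $a=(i,\alpha)$. Up to a constant, any two-body Hamiltonian has the form
\begin{equation}\label{ham}
-\beta H=h\cdot\sigma+V_J,\qquad V_J=\frac12\sum_{a,a'}J_{aa'}\sigma_a\sigma_{a'},
\end{equation}
where $J$ is real and symmetric and its on-site blocks $J_{ii}$ vanish. We assume
\begin{equation}\label{hyp}
|h_i|\le g,\qquad |J_{i\alpha,j\alpha'}|\le gA_{ij},
\end{equation}
where $A$ is symmetric, with nonnegative entries and row sums at most one. The constant $g$ is proportional to $\beta$ and is arbitrary. For an even integer $k\ge2$, the small parameter is the return probability
\begin{equation}
P_k=\max_i\,(A^k)_{ii},\qquad \epsilon=P_k^{1/k}.
\end{equation}
On a $D$-regular graph with $A_{ij}=1/D$ on the bonds, $P_2=1/D$. On the hypercubic lattice, $P_k=O(d^{-k/2})$.

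Let $\Sigma$ be the compact convex set of one-site magnetizations, and let $\psi(\lambda)=\ln\tr\,e^{\lambda\cdot\sigma}$. The gradient of $\psi$ is a diffeomorphism onto the interior of $\Sigma$, with inverse $\lambda(m)$. The one-site entropy is $s(m)=\inf_\lambda[\psi(\lambda)-\lambda\cdot m]$. We put $\Omega_R=\{m:|\lambda(m)|\le R\}$, where $|\cdot|$ is the Euclidean norm. The expansion at fixed magnetization is defined by
\begin{equation}\label{defphi}
F_J(b)=\ln\Tr\,e^{b\cdot\sigma+V_J},\quad
\Gamma_J(m)=\inf_b\,[F_J(b)-b\cdot m],\quad
\Phi_j(m)=\frac1{j!}\,\partial_t^j\,\Gamma_{tJ}(m)\Big|_{t=0}.
\end{equation}
The terms $\Phi_0=\sum_is(m_i)$ and $\Phi_1=\frac12m\cdot Jm$ form the mean field approximation. The on-site fields are not expanded.

Our main result concerns $f=F_J(h)/n$, which is $-\beta$ times the free energy per site. \emph{For every even $k\ge 2$ and every $R\ge R_0(q,g)$ there is a constant $C=C(q,g,k,R)$ such that, for all systems obeying Eq.~(\ref{hyp}),}
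\begin{equation}\label{main}
-CP_k\;\le\; f-\frac1n\max_{m\in\Omega_R^n}\Big[h\cdot m+\sum_{j<k}\Phi_j(m)\Big]\;\le\;CP_k\ln\frac e{P_k}.
\end{equation}
The proof has three parts. We first bound the correlations in a Gibbs state that satisfies a Gaussian inequality. We then compute the energy of such a state to order $P_k$. Finally we show that $f$ can be obtained from such states alone, even at a phase transition. Unless stated otherwise, the constants $C$, $c$ and those in $O(\cdot)$ do not depend on $n$ or $A$.

Some elementary bounds on graphs will be used throughout. The powers of $A$ satisfy
\begin{equation}\label{heat}
(A^j)_{il}\le\epsilon^{\min(j,k)},\qquad
\Big(\sum_l(A^j)_{il}^2\Big)^{1/2}\le\epsilon^{\min(j,k/2)}.
\end{equation}
For $j\le k$, the first inequality follows from the Cauchy--Schwarz and Jensen inequalities in the spectral representation of $A$. Further multiplication by $A$ cannot increase the largest entry. The second inequality is the first one applied to $(A^{2j})_{ii}$.

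Given a connected multigraph, assign sites to its vertices and spin components to the ends of its edges. Multiply the couplings $J$ of the edges by a weight, which depends on the components and is a smooth function of the magnetizations, or of the fields, at these sites. We call the sum over all assignments a graph sum. It is rooted if the site of one vertex is held fixed, and bridgeless if every edge lies on a cycle. For bounded weights, a rooted sum with $j$ edges and $\nu$ independent cycles is
\begin{equation}\label{graph}
O(\epsilon^{\nu})\ \text{ in general},\qquad O(\epsilon^{\min(j,k)})\ \text{ if it is bridgeless}.
\end{equation}
For the first bound, sum along a spanning tree and estimate each other edge by $\epsilon$. For the second, recall that a bridgeless graph can be built from any vertex by successively attaching paths whose ends are already present \cite{robbins}. Sum over these paths in reverse order, using Eq.~(\ref{heat}). By the first bound, an unrooted sum with $\nu\ge1$, whose weight has bounded derivatives, has gradient $O(\epsilon)$ at each site and Hessian of operator norm $O(\epsilon)$.

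We now turn to the first part of the proof. Let $K=b\cdot\sigma+V_J$ with $|b_i|\le C$, and let $m$ be the magnetization of the state $e^K/\Tr\,e^K$. The Gaussian inequality that we assume is
\begin{equation}\label{gauss}
F_J(b+v)\le F_J(b)+v\cdot m+\frac{|v|^2}{2\gamma_0}\qquad\text{for all real }v .
\end{equation}
Put $x=\sigma-m$ and $Y=Jx$. For a fixed site $i$ and $0\le\zeta\le1$, let
\[
K_\zeta=K-(1-\zeta)\sum_\alpha\sigma_{i\alpha}Y_{i\alpha}.
\]
At $\zeta=0$ the site $i$ is decoupled and feels the field $\bar\lambda_i=b_i+(Jm)_i$. For $0\le\tau_1\le\dots\le\tau_s\le1$ define
\[
[O_1(\tau_1)\cdots O_s(\tau_s)]_\zeta=
\Tr\big(e^{\tau_1K_\zeta}O_1e^{(\tau_2-\tau_1)K_\zeta}\cdots O_s\,e^{(1-\tau_s)K_\zeta}\big)/\Tr\,e^K .
\]
For other orders of the times the operators are rearranged, with any fixed rule for ties. Let $X_l=v_l\cdot x$ with $v_l$ real. As in Ref.~\cite{dpg}, we place the sources outside the Boltzmann factor, and we claim that
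\begin{equation}\label{gen}
Z_\zeta(z)=\Big[\prod_le^{z_lX_l}(\tau_l)\Big]_\zeta
\quad\text{satisfies}\quad
|Z_\zeta(z)|\le Ce^{|w|^2/2\gamma_0},\qquad w=\sum_l(\mathrm{Re}\,z_l)\,v_l .
\end{equation}
This holds for complex $z$ with $\sum_l|z_l||v_l|\le c$, and $C$, $c$ do not depend on $\gamma_0$ or on the times.

To see this, put $u_j=\sum_l|z_l||v_{l,j}|$ for each site $j$, so that $\sum_ju_j^2\le c^2$. The operators $E_l=e^{z_lv_l\cdot\sigma}$ are tensor products of one-site matrices close to the identity. Hence $E_1\cdots E_s=e^Q$, where $Q$ is a sum of one-site terms $Q_j=\sum_lz_lv_{l,j}\cdot\sigma_j+O(u_j^2)$. Let $\Lambda(\tau)=e^{-\tau Q}\prod_{\tau_l\le\tau}E_l$, and cut $[0,1]$ into short intervals $[\tau,\tau+\delta]$ whose endpoints include the $\tau_l$. By telescoping, the product $e^{\tau_1K_\zeta}E_1\cdots E_se^{(1-\tau_s)K_\zeta}$ equals the ordered product of the factors
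\[
\Lambda e^{\delta K_\zeta}\Lambda^{-1}e^{\delta Q}
=\exp\big[\delta(\Lambda K_\zeta\Lambda^{-1}+Q)\big]+O_n(\delta^2).
\]
For every matrix $M$ and every Schatten norm, $\|e^M\|_p\le\|e^{\mathrm{Re}M}\|_p$, where $\mathrm{Re}\,M=(M+M^\dagger)/2$ \cite{bhatia}. We apply H\"older's inequality with exponents $1/\delta$ and let $\delta\to0$ at fixed $n$. The trace of the product is then at most
\[
\sup_\tau\Tr\exp\mathrm{Re}\big(\Lambda K_\zeta\Lambda^{-1}+Q\big)
\]
in modulus. Write $\Lambda=\mathcal Ue^M$ in polar form. Here $\mathcal U$ is a tensor product of unitaries $1+O(u_j)$, and $M$ is a sum of Hermitian one-site terms of norm $O(u_j)$. After conjugation by $\mathcal U$, the exponent is
\[
\cosh(\mathrm{ad}\,M)K_\zeta+\mathcal U^\dagger(\mathrm{Re}\,Q)\,\mathcal U
=K_\zeta+w\cdot\sigma+O\Big(\sum_ju_j^2\Big).
\]
Indeed, the terms linear in $M$ have cancelled, and a bond $jj'$ contributes an error $O(A_{jj'}(u_j+u_{j'})^2)$. Since $\|K_\zeta-K\|\le C$, the trace is at most $Ce^{F_J(b+w)}$. The centering of the $X_l$ supplies a factor of modulus $e^{-w\cdot m}$, so Eq.~(\ref{gauss}) gives Eq.~(\ref{gen}).

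In the second part of the proof, constants may also depend on $\gamma_0$. By Cauchy's estimate applied to Eq.~(\ref{gen}), each insertion of an operator $v\cdot x$ in a bracket costs a factor $C|v|$. This remains true in the presence of further small sources. In particular, an insertion of $\sigma_a$ costs $C$, and an insertion of $Y_a$ costs $C\epsilon$ by Eq.~(\ref{heat}). Since $Z_1(0)=1$, we also have $|Z_1(z)-1|\le\frac12$ after decreasing $c$. The cumulants generated by $\ln Z_1$ therefore obey
\begin{equation}\label{cum}
|W(X_1(\tau_1),\dots,X_s(\tau_s))|\le C\prod_l|v_l|,\qquad s\ge2 .
\end{equation}

The next step is a quantum form of the cumulant expansion with remainder used for random matrices \cite{kkp}. Let $\langle\cdot\rangle_z$ be the bracket at $\zeta=1$, with the sources inserted and divided by $Z_1(z)$. Let $\kappa_z$ denote the time ordered cumulants of the single site $i$ in the field $\bar\lambda_i$, in the presence of the factors of the sources that act on this site. They are analytic and bounded for $\sum_l|z_l||v_l|\le c$. We abbreviate $\sigma_p=\sigma_{i\alpha_p}(t_p)$ and $Y_p=Y_{i\alpha_p}(t_p)$, and let $\int$ include the sums over $\alpha_p$ and the integrals over $t_p\in[0,1]$. For $a=(i,\alpha)$ we have
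\begin{equation}\label{cavity}
\langle\sigma_a(\tau)\rangle_z=\sum_{r<k}\frac1{r!}\int\kappa_z(\sigma_a(\tau),\sigma_1,\dots,\sigma_r)\,\langle Y_1\cdots Y_r\rangle_z+O(\epsilon^k).
\end{equation}
To prove it, consider the following difference, with the sources inserted in each bracket:
\[
\mathcal E(\zeta)=[\sigma_a(\tau)]_\zeta-\sum_{r<k}\frac{\zeta^r}{r!}\int\kappa_z(\sigma_a(\tau),\sigma_1,\dots,\sigma_r)\,[Y_1\cdots Y_r]_\zeta .
\]
Each derivative of a bracket with respect to $\zeta$ inserts one factor $\int\sigma_pY_p$. At $\zeta=0$ the traces factorize between site $i$ and the other sites, on which the $Y_p$ act. For $j<k$, the coefficient of $\zeta^j$ in $\mathcal E$ is thus the correlation of $Y_1\cdots Y_j$ on the other sites, integrated against a one-site expression. After symmetrization in the $j$ arguments, this expression is proportional to
\[
\mathcal M(\sigma_a,\sigma_1,\dots,\sigma_j)-\sum_{I\subset\{1,\dots,j\}}\kappa_z(\sigma_a,\sigma_I)\,\mathcal M(\sigma_{I^c}),
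\]
where $\mathcal M$ denotes one-site moments in the presence of the sources. It vanishes by the relation between moments and cumulants. Every term of the $k$-th derivative of $\mathcal E$ contains at least $k$ factors $Y$, so this derivative is $O(\epsilon^k)$ on $[0,1]$. Taylor's formula gives $\mathcal E(1)=O(\epsilon^k)$, and division by $Z_1(z)$ proves Eq.~(\ref{cavity}).

We expand $\langle Y_1\cdots Y_r\rangle_z$ in cumulants and differentiate once in each $z_l$ at $z=0$, using Cauchy's estimate for the remainder. With $\kappa=\kappa_0$, this gives
\begin{align}\label{rec}
W(\sigma_a(\tau),X_1,\dots,X_s)={}&\sum_{r<k}\frac1{r!}\int\sum_{I\subset\{1,\dots,s\}}
\kappa\big(\sigma_a(\tau),\sigma_1,\dots,\sigma_r,(X_l^{(i)})_{l\in I}\big)
\sum_\pi\prod_{\mathcal B\in\pi}W(\mathcal B)\nonumber\\
&+O\Big(\epsilon^k\prod_l|v_l|\Big).
\end{align}
Here $X_l^{(i)}=v_{l,i}\cdot\sigma_i$ at time $\tau_l$. The sum over $\pi$ runs over the partitions of $\{Y_1,\dots,Y_r\}\cup\{X_l:l\notin I\}$ in which every block contains some $Y_p$. Only blocks with at least two elements contribute, because the $Y_p$ have zero mean.

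We apply Eq.~(\ref{rec}) to $m_a=W(\sigma_a(0))$ and to $e_a=W(\sigma_a(0),Y_a(0))$, and then iterate it. Each resulting term is a connected graph rooted at $i$, with a cumulant $\kappa$ at each vertex and a coupling $J$ and a time on each edge. The graph also has legs, that is, edges with a free end, which stand for factors $Y$. The legs are grouped into blocks of at least two, and each block carries a cumulant $W$.

One step of the iteration selects a leg, writes it as $\sum_{a'}J_{aa'}x_{a'}$, and applies Eq.~(\ref{rec}) to its block. The leg then ends at a new vertex. The legs in $I$ are also attached to this vertex, and $r$ new legs start from it. The new vertex has degree at least two, and its degree never changes afterwards. By Eqs.~(\ref{graph}) and (\ref{cum}), the remainder discarded in each step contributes $O(\epsilon^k)$.

If the free ends in each block are glued to one point, the graph is bridgeless at every stage. Each leg lies on a cycle, because its block contains a second leg and the vertices are connected without using legs. The older edges remain on cycles, because a step replaces one of the glued points by a connected graph.

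The iteration has to be stopped with some care. Call a chain a maximal path whose interior vertices have degree two and are different from the root. Each leg is the last edge of a chain. We select, by any fixed rule, only legs whose chain has fewer than $k/2$ edges. We stop when there is no such leg, or when the graph has at least $3k^2$ edges, legs included. Each step adds a vertex, so the number of steps and terms is bounded in terms of $k$. A chain that ends in a leg has at most $k/2$ edges. Any other chain is formed from at most two of these, and has at most $k$ edges.

Consider a final term with $\ell>0$ legs and $\nu$ independent cycles, the legs being unglued. At fixed times and components, first sum over the interior sites of the chains that end in legs. A chain with $j$ edges becomes an operator $v\cdot x$ with $|v|\le C\epsilon^{\min(j,k/2)}$, by Eq.~(\ref{heat}). If $v$ is complex, we treat its real and imaginary parts separately. Equations (\ref{graph}) and (\ref{cum}) then bound the term by
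\[
C\epsilon^{\nu}\prod_{\rm legs}\epsilon^{\min(j,k/2)}.
\]
If no leg can be selected, this is $O(\epsilon^k)$, since $\ell\ge2$. Otherwise the graph has at least $3k^2$ edges. Counting free ends as vertices of degree one, we have $\sum(\deg-2)=2\nu-2$. Thus at most $2\nu+\ell-2$ vertices other than the root have degree three or more, and there are at most $3(\nu+\ell)$ chains. It follows that $3k^2\le3k(\nu+\ell)$, and the term is again $O(\epsilon^k)$.

The final terms without legs are bridgeless graph sums, and those with $k$ or more edges are $O(\epsilon^k)$. We conclude that, uniformly in the site,
\begin{equation}\label{rooted}
m_i=\nabla\psi(\bar\lambda_i)+\sum_{2\le j<k}M_{i,j}(\bar\lambda)+O(\epsilon^k),\qquad
e_a=\sum_{2\le j<k}N_{a,j}(\bar\lambda)+O(\epsilon^k).
\end{equation}
Here $M_{i,j}$ and $N_{a,j}$ are finite combinations of rooted bridgeless sums with $j$ edges. Their weights are time integrals of products of one-site cumulants, and do not depend on $n$ or $J$.

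For small $\epsilon$, the first relation gives $\lambda(m_i)=\bar\lambda_i+O(\epsilon^2)$. In particular,
\begin{equation}\label{inside}
|\lambda(m_i)|\le|b_i+(Jm)_i|+1 .
\end{equation}
We solve the same relation for $\bar\lambda$ by repeated substitution and Taylor expansion around $\lambda(m)$. Each substitution improves the accuracy by $\epsilon^2$, until $O(\epsilon^k)$ is reached. It attaches rooted bridgeless graphs to the vertices of bridgeless graphs, so no bridge appears. Since $\langle V_J\rangle=\Phi_1+\frac12\sum_ae_a$, we obtain $\langle V_J\rangle=\Phi_1+\sum_{2\le j<k}T_j(m)+O(n\epsilon^k)$. Each $T_j$ is a combination of bridgeless sums with $j$ edges, whose weights are smooth functions of $m$ independent of $n$ and $J$.

To identify $T_j$, fix $n$ and an interior point $m$, replace $(J,A)$ by $(tJ,tA)$, and let $t\to0$. The field $b$ that produces $m$ stays bounded, and Eq.~(\ref{gauss}) holds trivially with a $\gamma_0$ that depends on $n$. Hence
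\[
t\,\partial_t\Gamma_{tJ}(m)=\langle V_{tJ}\rangle=t\Phi_1+\sum_{2\le j<k}t^jT_j+O_n(t^k),
\]
and so $T_j=j\Phi_j$. This shows that the $\Phi_j$ with $j\ge2$ are combinations of bridgeless sums. It also shows that, for small $\epsilon$, every Gibbs state with bounded fields that obeys Eq.~(\ref{gauss}) has
\begin{equation}\label{energy}
\langle V_J\rangle=\sum_{1\le j<k}j\,\Phi_j(m)+O(nP_k).
\end{equation}

We come to the third part. At a phase transition Eq.~(\ref{gauss}) fails for the physical state, so we use other states. Call a function $\Theta$ $\gamma$-concave if $\Theta+\gamma|m|^2/2$ is concave. Let $\Theta$ be differentiable and $\gamma_0$-concave, and let $\rho$ maximize
\begin{equation}\label{contact}
S(\rho)+\langle V_J\rangle_\rho-\Theta(m(\rho))
\end{equation}
over all density matrices, where $S$ is the von Neumann entropy. Put $m=m(\rho)$ and $b=-\nabla\Theta(m)$. Every state $\rho'$, with magnetization $m'$, then satisfies
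\[
S(\rho')+\langle V_J\rangle_{\rho'}+b\cdot m'\le S(\rho)+\langle V_J\rangle_\rho+b\cdot m-\frac{\gamma_0}2|m'-m|^2 .
\]
By the Gibbs variational principle, $\rho$ is the Gibbs state in the field $b$. Adding $v\cdot m'$ and maximizing over $\rho'$ gives Eq.~(\ref{gauss}). Thus the Gaussian inequality holds automatically at a maximizer. The idea that concentration is needed only where the free energy touches a test function comes from the Hamilton--Jacobi approach to classical mean field models \cite{dm}.

To construct suitable functions $\Theta$, we first modify the entropy near the boundary of $\Sigma$. Let
\[
\tilde\psi(\lambda)=\psi(\lambda)+(|\lambda|-R)_+^2,\qquad
\tilde s(m)=\min_\lambda\,[\tilde\psi(\lambda)-\lambda\cdot m].
\]
The function $\tilde\psi$ is strictly convex and has a Lipschitz gradient. Therefore $\tilde s$ is continuously differentiable and $\gamma$-concave, with $\gamma=\gamma(q)>0$. We have $\tilde s\ge s$, with equality on $\Omega_R$. The vector $\tilde\lambda=-\nabla\tilde s(m)$ solves $\nabla\tilde\psi(\tilde\lambda)=m$, so $|\tilde\lambda|\le R+C$ on $\Sigma$.

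Next we separate the large positive eigenvalues of $J$, in the spirit of Refs.~\cite{eldan,bb}. We do this with a polynomial, which keeps the row sums bounded. Put
\begin{equation}
B=(8/\gamma)^{k-1}J^k,\qquad J'=J-B^\circ,
\end{equation}
where $B^\circ$ is $B$ with its on-site blocks removed. Since $k$ is even, $B\ge0$ and $J-B\le\gamma/8$ as matrices. The entries of $B$ are $O((A^k)_{ij})$, so
\[
\|B\|\le C,\qquad \tr B\le CnP_k,\qquad\|B-B^\circ\|\le CP_k .
\]
For small $\epsilon$ we thus have $J'\le\gamma/4$. The couplings $J'$ and $J'+tB^\circ$, $0\le t\le1$, obey Eq.~(\ref{hyp}) with a larger $g$ and with $A'=(A+A^k)/2$. By Eq.~(\ref{heat}), the return probability of $A'$ is at most $P_k$.

For $j\ge2$, let $\tilde\Phi_j$ be $\Phi_j$ for the coupling $J'$, with a factor $\chi(m_i)$ inserted at each vertex. Here $\chi$ is smooth, has compact support in the interior of $\Sigma$, and equals one on $\Omega_{R'}$ for some $R'\ge R$. For $0\le t\le1$ define on $\Sigma^n$
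\begin{align}
\Psi_t(m)&=\sum_i\tilde s(m_i)+\frac t2\,m\cdot J'm+\sum_{2\le j<k}t^j\tilde\Phi_j(m),\\
U(m)&=h\cdot m+\Psi_1(m)+\frac12\,m\cdot B^\circ m .
\end{align}
Let $\mu_0=\gamma/[8(\gamma+q^2g)]$. Once $\chi$ is fixed, the sums $\tilde\Phi_j$ have gradient and Hessian $O(\epsilon)$. For small $\epsilon$ and $\mu\in\{0,\mu_0\}$, the function $\Psi_t-\mu U$ is therefore $\gamma/2$-concave. Its gradient at each site is bounded by a constant that does not depend on $\chi$. We can thus fix $R'$ first, so large that the right side of Eq.~(\ref{inside}) is at most $R'$ for the coupling $tJ'$ and $b=-\nabla(\Psi_t-\mu U)$. We then fix $\chi$, and finally take $\epsilon\le\epsilon_0$. For $\epsilon>\epsilon_0$ there is nothing to prove, since both terms in the middle of Eq.~(\ref{main}) are bounded.

The maximum $U^*$ of $U$ is attained in $\Omega_R^n$. Indeed, at a maximizer $U$ cannot increase when $m_i$ is contracted towards zero, which gives $\tilde\lambda_i\cdot m_i\le C(q,g)$. On the other hand, by convexity,
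\[
\tilde\lambda_i\cdot m_i\ge\tilde\psi(\tilde\lambda_i)-\tilde\psi(0)\ge c(q)|\tilde\lambda_i|-\ln q .
\]
Hence $|\tilde\lambda_i|\le R_0(q,g)\le R$, and $m_i\in\Omega_R$. On $\Omega_R^n$, the function $U$ differs from the bracket in Eq.~(\ref{main}) by bridgeless sums with at least one edge $B^\circ$. Replacing that edge by a path of $k$ edges $A$ shows that these sums are $O(nP_k)$. It therefore suffices to compare $nf$ with $U^*$.

For $\mu\in\{0,\mu_0\}$ consider
\begin{equation}
\Delta_\mu(t)=\max_\rho\big[S(\rho)+t\langle V_{J'}\rangle_\rho-\Psi_t(m)+\mu U(m)\big],\qquad m=m(\rho).
\end{equation}
Subadditivity of the entropy, the inequality $s\le\tilde s$, and the location of the maximum of $U$ give $\Delta_\mu(0)=\mu U^*$. The function $\Delta_\mu$ is Lipschitz. For almost every $t$, its derivative is $\langle V_{J'}\rangle_\rho-\partial_t\Psi_t(m)$ evaluated at a maximizer. This maximizer is of the type (\ref{contact}) with $\gamma_0=\gamma/2$, and its magnetizations lie in $\Omega_{R'}$, where $\chi=1$. Equation (\ref{energy}), applied to $(tJ',tA')$, shows that the derivative is $O(nt^{k-1}P_k)$. Hence
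\begin{equation}\label{delta}
\Delta_\mu(1)=\mu U^*+O(nP_k).
\end{equation}

The lower bound in Eq.~(\ref{main}) follows. Put $\mathcal R(\rho)=S(\rho)+\langle V_{J'}\rangle_\rho-\Psi_1(m)$. The case $\mu=0$ of Eq.~(\ref{delta}) says that $\mathcal R\le CnP_k$ for all states. The case $\mu=\mu_0$ provides a state with $\mathcal R+\mu_0U(m)\ge\mu_0U^*-CnP_k$. This state must have both $\mathcal R\ge-CnP_k$ and $U(m)\ge U^*-CnP_k$. Using it as a trial state, and recalling that $B\ge0$, we find
\[
nf\ge\mathcal R(\rho)+U(m)+\tfrac12\langle x\cdot B^\circ x\rangle_\rho\ge U^*-CnP_k .
\]

For the upper bound we switch on $B^\circ$ through
\begin{equation}
\Xi(t)=\max_\rho\big[S(\rho)+\langle V_{J'+tB^\circ}\rangle_\rho+t\,h\cdot m-(1-t)\Psi_1(m)\big].
\end{equation}
We have $\Xi(0)=\Delta_0(1)\le CnP_k$ and $\Xi(1)=nf$. For almost every $t$,
\[
\Xi'(t)=U(m)+\tfrac12\langle x\cdot B^\circ x\rangle_\rho\le U^*+\tfrac12\langle x\cdot Bx\rangle_\rho+CnP_k
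\]
at a maximizer. This maximizer is of the type (\ref{contact}), with bounded fields and $\gamma_0=(1-t)\gamma/2$. We use Eq.~(\ref{gen}) with two sources at the same time and with $|z_l||v|\le c\sqrt{1-t}$. Cauchy's estimate gives $\langle(v\cdot x)^2\rangle\le C|v|^2/(1-t)$. Summing over the eigenvectors of $B$, and using also $\|B\|\le C$, we get
\[
\langle x\cdot Bx\rangle_\rho\le Cn\min\Big(1,\frac{P_k}{1-t}\Big).
\]
The integral of the minimum over $t$ is $P_k\ln(e/P_k)$. This completes the proof of Eq.~(\ref{main}).

The logarithm is necessary for every $k$. Take the classical Ising model on the complete graph with $n=D+1$, $h=0$ and $J^{zz}_{ij}=A_{ij}=1/D$, for which $P_k$ is of order $1/D$. With $\xi$ a standard Gaussian variable,
\[
e^{nf}=2^ne^{-n/2D}\,\mathbb E\cosh^n(\xi/\sqrt D)\ge c\,2^nn^{1/4},
\]
as one sees by keeping only $|\xi|\le n^{1/4}$. On the other hand, $\Phi_0+\Phi_1\le n\ln2$. Each further $\Phi_j$ contains a cycle and is $O(n/D)=O(1)$. The error in Eq.~(\ref{main}) is therefore at least $(\frac14-o(1))\ln D/D$.

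Let us now specialize to homogeneous models on the torus $(\mathbb Z/L\mathbb Z)^d$, with $L$ even and $L>k$. We take $h_i=h$ and $J_{ij}=\mathcal JA_{ij}$, where $A_{ij}=1/2d$ for nearest neighbours and $\mathcal J$ is any real symmetric matrix. Only bipartite graphs contribute to the graph sums. The number of maps of a rooted graph with $j<k$ edges into the lattice is a polynomial in $d$, as one sees by first choosing the set of directions that are used. In a bridgeless graph each of these directions occurs on at least two edges, so the degree is at most $j/2$. Set $m_i=u$ on one sublattice and $m_i=u'$ on the other. The bracket in Eq.~(\ref{main}), divided by $n$, then takes the form $\sum_rd^{-r}\varphi_r(u,u')$. The coefficient $\varphi_r$ is determined by the $\Phi_j$ with $j\le2r$, and
\[
\varphi_0(u,u')=\tfrac12\big[s(u)+s(u')+h\cdot(u+u')+u\cdot\mathcal Ju'\big].
\]

For large $d$ the maximum in Eq.~(\ref{main}) is attained on such a configuration. To show this, let $\hat U$ be the bracket in Eq.~(\ref{main}), with $s$ replaced by $\tilde s$ and with the factors $\chi$ inserted in the terms $j\ge2$. As before, its maximizers on $\Sigma^n$ lie in $\Omega_R^n$. Let $n\hat\varphi(u,u')$ be its value on a two-sublattice configuration. For a general configuration put
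\[
\bar m=Am,\qquad p_i=(m_i,\bar m_i),\qquad p_i^*=(\bar m_i,m_i),\qquad
\mathcal D=\sum_{i,j}A_{ij}|m_j-\bar m_i|^2 .
\]
Since $\tilde s$ is $\gamma$-concave, $\sum_i\tilde s(m_i)\le\sum_i\tilde s(\bar m_i)-\gamma\mathcal D/2$. The mean field part of $\hat U(m)$ is therefore at most the mean field part of $\sum_i\hat\varphi(p_i)$, minus $\gamma\mathcal D/4$.

Each remaining graph sum is a factor $O(n/d)$ times the mean of a smooth weight over a uniformly random map of the graph into the lattice. By symmetry, every edge is mapped to a uniformly random bond $ij$, and the mean of $|p_j^*-p_i|^2$ is $2\mathcal D/n$. Choose a base vertex. Regard the weight as a function of the $p$ at the vertices in its bipartition class and of the $p^*$ at the other vertices. Expand all these arguments around their value at the base vertex. The quadratic remainder has mean $O(\mathcal D/n)$. By telescoping along paths, and up to errors of the same size, the linear terms are sums of expressions
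\[
\frac1n\sum_{i,j}A_{ij}\,\omega(p_i)\cdot(p_j^*-p_i)=\frac1n\sum_i\omega_1(p_i)\cdot(A^2m-m)_i ,
\]
where $\omega=(\omega_1,\omega_2)$ is smooth. By the symmetry of $A^2$, the right side equals
\[
-\frac1{2n}\sum_{i,l}(A^2)_{il}\,[\omega_1(p_i)-\omega_1(p_l)]\cdot(m_i-m_l)=O(\mathcal D/n).
\]
Averaged over the two possible classes of the base vertex, the zeroth order term is the contribution of the graph to $\sum_i\hat\varphi(p_i)$. Thus
\[
\hat U(m)\le\sum_i\hat\varphi(p_i)-(\gamma/4-C/d)\,\mathcal D\le n\max\hat\varphi
\]
for large $d$, as claimed.

We now take $k=2N+4$ in Eq.~(\ref{main}) and discard the terms of order $d^{-N-1}$ and higher. \emph{For every $N\ge0$,}
\begin{equation}\label{lattice}
f=\max_{u,u'\in\Omega_R}\ \sum_{r=0}^Nd^{-r}\varphi_r(u,u')+O(d^{-N-1}),
\end{equation}
\emph{uniformly in even $L>2N+4$ and for $h$ and $\mathcal J$ in bounded sets.} This includes critical points, first order transitions and phases with a broken continuous symmetry.

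If $\mathcal J\ge0$, one may set $u=u'$ in Eq.~(\ref{lattice}). Indeed, replacing $u$ and $u'$ by their midpoint raises the mean field part of $\hat\varphi$ by at least $c|u-u'|^2$. The rest is symmetric in $u$ and $u'$, and changes by $O(|u-u'|^2/d)$. Since $f$ is convex in $h$, difference quotients of Eq.~(\ref{lattice}) with step $\eta$ also bound the magnetization from both sides, up to $O(d^{-N-1}/\eta)$. They thereby bound the probability of any local spin state, which was the starting point of Ref.~\cite{dpg}.

The first correction comes from the graph with two parallel edges, obtained by applying Eq.~(\ref{rec}) twice to $e_a$. Let $G_u(\tau)$ be the matrix of cumulants $\kappa(\sigma^\alpha(0),\sigma^{\alpha'}(\tau))$ of one site in the field $\lambda(u)$. Then
\begin{equation}\label{first}
\varphi_1(u,u')=\frac18\int_0^1\tr\big[\mathcal JG_u(\tau)\mathcal JG_{u'}(\tau)^{T}\big]\,d\tau .
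\end{equation}
By compactness, the coefficient of $1/d$ in $f$ is the maximum of $\varphi_1$ over the maximizers of $\varphi_0$. Thus $\varphi_1$ selects among degenerate mean field solutions. For the Heisenberg models with $q=2$ and $\mathcal J=\pm\beta J_0\mathbf 1$, let $m$ be the largest root of $m=\tanh\lambda$ with $\lambda=\beta J_0m$. The coefficient is then
\[
\frac{\beta^2J_0^2}8\big[(1-m^2)^2+2(1-m^2)\big]
\qquad\text{or}\qquad
\frac{\beta^2J_0^2}8\Big[(1-m^2)^2+\frac{2m}\lambda\Big]
\]
for the ferromagnet and the antiferromagnet, respectively. Here $m/\lambda=1$ at $m=0$.

For the quantum Ising model, $H=-\frac{J_0}{2d}\sum_{\langle ij\rangle}\sigma_i^z\sigma_j^z-h_0\sum_i\sigma_i^x$ with $J_0,h_0\ge0$. Let the magnetization have length $m=\tanh\lambda$, with $0\le\lambda\le R$, and make an angle $\theta$ with the $z$ axis. The $zz$ entry of $G_u$ is
\[
G(\tau)=(1-m^2)\cos^2\theta+\sin^2\theta\,\frac{\cosh\lambda(1-2\tau)}{\cosh\lambda}.
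\]
Equation (\ref{lattice}) with $N=1$ becomes
\begin{align}\label{ising}
f={}&\max_{m,\theta}\Big\{s(m)+\frac{\beta J_0}2m^2\cos^2\theta+\beta h_0m\sin\theta+\frac{\beta^2J_0^2}{8d}\int_0^1G^2d\tau\Big\}+O(d^{-2}),\\
\int_0^1G^2d\tau={}&(1-m^2)^2\cos^4\theta+\frac{2m(1-m^2)}\lambda\cos^2\theta\sin^2\theta+\frac12\Big(1-m^2+\frac m\lambda\Big)\sin^4\theta .\nonumber
\end{align}

To compare with Ref.~\cite{dpg}, we rewrite its homogeneous functional for Pauli matrices and read its $D$ as the coordination number $2d$. Its terms of order $1/D$ then add up to $(\beta^2J_0^2/8d)(1-m^2\cos^2\theta)^2$. This is the last term of Eq.~(\ref{ising}) with $G(\tau)$ replaced by $G(0)$. At the mean field solution the two agree for $h_0=0$. For $h_0>0$ the earlier expression is too large, because it omits terms such as $\beta^4J_0^2h_0^2/d$. On the mean field critical line, $\tanh\beta h_0=h_0/J_0$, the exact coefficient of $1/d$ in $f$ is
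\begin{equation}
\frac{\beta^2J_0^2}{16}\Big(1-\frac{h_0^2}{J_0^2}+\frac1{\beta J_0}\Big),
\end{equation}
in place of $\beta^2J_0^2/8$. As a check, we may let $\beta\to\infty$ in the coefficient given by Eq.~(\ref{ising}). The correction to the energy per site tends to $-J_0^2/(16h_0d)$ for $h_0>J_0$ and to $-h_0^4/(16J_0^3d)$ for $h_0<J_0$. Both agree with the formal ground state expansion of Ref.~\cite{coester}.

We close with the scope of these results. Since $q$ and the couplings are arbitrary, Eqs.~(\ref{main}) and (\ref{lattice}) apply to Hubbard models of bosons with bounded site occupation, in both the normal and the superfluid regime. This is the bosonic extension proposed in Ref.~\cite{dpg}, up to the bound on the occupation. Equation (\ref{main}) also covers frustrated and disordered magnets, including those with a sign problem. The constants depend on $\beta$ and on the order, so we claim neither convergence of the series nor a theorem at zero temperature. The bounds hold on finite graphs as well, and hence do not by themselves prove long range order or locate the true critical temperature. That would require control of correlations at distances beyond any fixed number of lattice steps.

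\end{document}
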